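\documentclass[12pt]{article}
\usepackage[cm]{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{Ordinary and Monochromatic Vertices in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L$ be a set of $n$ distinct lines in the projective plane, not all
through one point. By the Sylvester--Gallai theorem, some vertex of the
arrangement $\A(L)$ is \emph{ordinary}, that is, lies on exactly two lines.
The best known bound for finding such a vertex has been $O(n\log n)$ since
1997. We find one deterministically in optimal $O(n)$ time. The algorithm
maintains a polygon whose corners certify that it contains an ordinary
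vertex, and repeatedly halves the number of lines that cross this polygon.

We next let the lines be colored red and blue, in which case the
Motzkin--Rabin theorem guarantees a vertex whose lines all have the same
color. We find such a vertex in $O(n)$ time as well; the previous bound was
$O(n^2)$. Both algorithms use only orientation tests and apply to
pseudolines. This answers two questions of Purdy and Smith, who asked whether
$O(n\log n)$ time is achievable.

Finally, we give linear-time algorithms for finding an ordinary vertex in an
affine arrangement of lines, and in an arrangement of hyperplanes in $\R^d$,
no $d$ of which contain a common line. This disproves the conjecture of Purdy
and Smith that their $O(n\log n)$ algorithms for these problems are optimal.
\end{abstract}

\section{Introduction}

Let $L$ be a set of $n$ distinct lines in the real projective plane, and
assume that they are not \emph{concurrent}, meaning that no point lies on all
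of them. A vertex of the arrangement $\A(L)$ is \emph{ordinary} if it is
incident to exactly two lines of $L$. The Sylvester--Gallai theorem
\cite{Mel,Ste} says that an ordinary vertex exists, and our goal is to find
one. By duality, this is the same as finding a line through exactly two of $n$
given noncollinear points.

There is an equally classical colored version. If each line of $L$ is either
red or blue, then some vertex of $\A(L)$ is \emph{monochromatic}: all the lines
through it have the same color. This is the Motzkin--Rabin theorem, whose first
published proof is due to Chakerian \cite{Cha}.

Both problems are easy to solve in quadratic time, by inspecting the whole
arrangement. Guessing a vertex does not help much, since the arrangement can
have quadratically many vertices of which only $O(n)$ are ordinary.
Mukhopadhyay, Agrawal and Hosabettu \cite{MAH} found an ordinary vertex in
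$O(n\log n)$ time, and Mukhopadhyay and Greene \cite{MG} later gave further
algorithms with the same bound. Pretorius and Swanepoel \cite{PS04} gave an
algorithmic proof of the Motzkin--Rabin theorem.

Purdy and Smith \cite{PuS} considered four problems of this kind. They gave
$O(n\log n)$ algorithms for finding an ordinary vertex of an affine
arrangement of lines (where a vertex at infinity is not an acceptable answer),
and of an arrangement of hyperplanes in $\R^d$ with no $d$ through a line. They
conjectured that both algorithms are optimal up to a constant factor. They also
gave $O(n^2)$ algorithms for finding an ordinary vertex and a monochromatic
vertex in an arrangement of pseudolines. They asked whether these two bounds
can be improved to $O(n\log n)$, and raised the second question even for
straight lines. We are not aware of any later improvement.

We show that all these problems can be solved in linear time. Our two main
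results access the input only through the colors and through
\emph{orientation tests}, each of which takes constant time. For straight
lines, such a test returns the sign of the determinant of the homogeneous
coordinates of three lines. For pseudolines it tells on which side of one
pseudoline two others meet; see Section~\ref{sec:polygons}.

\begin{theorem}\label{thm:ordinary}
Let $L$ be a set of $n$ distinct, nonconcurrent lines or pseudolines in the
projective plane. An ordinary vertex of $\A(L)$ can be found deterministically
in $O(n)$ time.
\end{theorem}

\begin{theorem}\label{thm:mono}
Let $L$ be as above, with each member colored either red or blue. A
monochromatic vertex of $\A(L)$ can be found deterministically in $O(n)$ time.
\end{theorem}

These bounds are optimal. Indeed, suppose that the input is in general
position, with half of the lines of each color. A correct algorithm has to
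examine every line whose color differs from that of the reported vertex, for an
unexamined line might pass through this vertex. In the uncolored problem it has
to examine all the lines, for the same reason.

The starting point of both algorithms is Motzkin's proof of the two theorems,
which replaces a triangle, crossed by a line through one of its corners, by a
smaller triangle of the same kind; see \cite{Mot} and the account in
\cite{PS09}. This proof offers no control over the next triangle, and a step
need not dispose of more than a few lines. We replace triangles by larger
families of polygons, which are closed under cutting by \emph{any line that we
choose}. For ordinary vertices, the family is defined by a local form of the
count that underlies Melchior's proof \cite{Mel}. For monochromatic vertices it
is defined by the pattern of colors along the boundary, a feature that also
drives Chakerian's proof \cite{Cha}.

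Once we are free to choose the cuts, we can apply prune-and-search \cite{Meg},
choosing them from an $\eps$-net \cite{HW}, much as in linear programming in
fixed dimension \cite{CM}. One obstacle remains. A face of the arrangement of a
net can be crossed by almost all the other lines if it has many corners. The
usual remedy is to triangulate the face, but we may cut only along input lines.
We therefore show, separately for each problem, that the number of corners can
be kept bounded.

Section~\ref{sec:polygons} develops the certificate for ordinary vertices, and
Section~\ref{sec:algorithms} turns it into an algorithm, proving
Theorem~\ref{thm:ordinary}. Section~\ref{sec:colors} treats colored lines and
proves Theorem~\ref{thm:mono}. In Section~\ref{sec:affine} we solve the two
affine problems of \cite{PuS}. The appendix recalls the computation of
$\eps$-nets and checks that orientation tests suffice for it.

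\section{Polygons that contain an ordinary vertex}\label{sec:polygons}

We lift $\A(L)$ to the sphere. Each line becomes a great circle, and each
pseudoline becomes a centrally symmetric simple closed curve. We call these
curves \emph{circles}, and still denote their set by $L$. Any two circles cross
at two antipodal points and meet nowhere else.

Each circle has a designated positive side. A vertex is specified by two
circles $a,b$ through it and a sign $\sigma$. Its position with respect to a
third circle $c$ is $\sigma\chi(a,b,c)\in\{-,0,+\}$, where $\chi$ is the
orientation test. (For pseudolines, $\chi$ is the chirotope of the associated
oriented matroid.)

A \emph{polygon} is the closure of a two-dimensional face in the arrangement of
some nonconcurrent subset of $L$. We call its vertices \emph{corners} and its
edges \emph{sides}. A circle \emph{crosses} a polygon $P$ if it meets the
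interior of $P$. We denote by $L_P$ the set of circles that cross $P$.

We use the following facts. For straight lines they are elementary properties
of convex polygons, and for pseudolines they are standard
\cite[Chapters 4--6]{BLSWZ}.
\begin{itemize}
\item[(P1)] A polygon has at least three corners and contains no pair of
antipodal points. In particular, two circles have at most one common point in
it.
\item[(P2)] A circle crosses $P$ if and only if $P$ has corners strictly on
both of its sides. It then meets $P$ in a single arc, its \emph{chord}, which
splits $P$ into two polygons, called its \emph{pieces}.
\item[(P3)] If $x$ is in the relative interior of a side of $P$, then every
circle through $x$, except the one that carries this side, belongs to $L_P$.
\end{itemize}
Let $c\in L_P$, and suppose that $P$ has $k$ corners. The two pieces of $c$ have
at most $k+4$ corners in total, so each has at most $k+1$. Two further
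consequences will be used repeatedly.
\begin{itemize}
\item[(P4)] If another circle $e\in L_P$ passes through an endpoint of the
chord of $c$, then $e$ crosses exactly one of the two pieces, and its chord
lies in that piece. This holds because, by (P1), the two chords have no other
common point.
\item[(P5)] A corner $v$ of $P$ that is not on $c$ is a corner of exactly one
piece. A circle through $v$ crosses this piece if and only if it crosses $P$,
since the piece coincides with $P$ near $v$.
\end{itemize}

For a point $x$ on the boundary of $P$, let $d_P(x)$ be the number of circles
of $L_P$ through $x$. Put
\[
   \kappa(P):=\sum_{v\text{ a corner of }P}\bigl(2-d_P(v)\bigr),
\]
and call $P$ \emph{loaded} if $\kappa(P)\le5$. Thus a triangle is loaded
exactly when some circle crosses it through a corner. A polygon that is not
crossed at all has $\kappa\ge6$. Hence \emph{every loaded polygon is crossed by
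at least one circle}.

\subsection{Splitting a polygon}

\begin{lemma}\label{lem:split}
Let $P$ be a loaded polygon, and let $c$ be any circle of $L_P$. Then at least
one of the following holds.
\begin{itemize}
\item[\rm(a)] An endpoint of the chord of $c$ lies in the relative interior of
a side of $P$ and is an ordinary vertex of $\A(L)$.
\item[\rm(b)] One of the two pieces of $c$ is loaded.
\end{itemize}
\end{lemma}

\begin{proof}
Assume that (a) fails, and let $P_1,P_2$ be the pieces. We compare
$\kappa(P_1)+\kappa(P_2)$ with $\kappa(P)$. By (P5), a corner of $P$ that is
not on $c$ contributes the same amount to both.

Let $x$ be an endpoint of the chord. It is a corner of both pieces, and (P4)
gives $d_{P_1}(x)+d_{P_2}(x)=d_P(x)-1$. Its contribution to
$\kappa(P_1)+\kappa(P_2)$ is therefore $5-d_P(x)$.

If $x$ is a corner of $P$, then it contributes $2-d_P(x)$ to $\kappa(P)$, so
the increase at $x$ is $3$. Otherwise it contributes nothing to $\kappa(P)$.
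By (P3), it then lies on exactly $d_P(x)+1$ circles of $L$. Since it is not
ordinary, $d_P(x)\ge2$, and the increase at $x$ is at most $3$.

Adding up over the two endpoints, we get
\[
   \kappa(P_1)+\kappa(P_2)\le\kappa(P)+6\le11 .
\]
Both terms on the left are integers, so one of them is at most $5$.
\end{proof}

Each piece is crossed by fewer circles than $P$. Repeated application of the
lemma thus shows that every loaded polygon contains an ordinary vertex.

\subsection{Reducing the number of corners}

Splitting a quadrilateral may produce a pentagon. The next lemma lets us return
to at most four corners. Note that a loaded pentagon $P$ satisfies
$\sum_v d_P(v)\ge5$.

\begin{lemma}\label{lem:pentagon}
Let $P$ be a loaded pentagon. Choose any five distinct pairs $(v,c)$ such that
$v$ is a corner of $P$ and $c\in L_P$ passes through $v$. Then one of the
chosen circles either splits $P$ into two pieces with at most four corners
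each, or cuts off a loaded triangle from $P$.
\end{lemma}

\begin{proof}
Label the corners $v_1,\ldots,v_5$ in cyclic order, with indices taken modulo
$5$. Consider a chosen pair $(v_i,c)$, and let $y$ be the other endpoint of the
chord of $c$. By (P1), $y$ lies on neither of the two closed sides incident to
$v_i$. If $y$ is on the closed opposite side $v_{i+2}v_{i+3}$, then both pieces
have at most four corners and we are done.

We may therefore assume, for every chosen pair $(v_i,c)$, that $y$ is in the
relative interior of $v_{i+1}v_{i+2}$ or of $v_{i-1}v_{i-2}$. Then $c$ cuts off
a triangle $v_iwy$, where $w$ is $v_{i+1}$ or $v_{i-1}$, respectively. We
charge the pair to the side $v_iw$ of $P$. Call a corner \emph{active} if it
occurs in a chosen pair.

Suppose first that some pair $(v,c)$ is charged to a side $vw$ with $w$ active.
By (P5), the chosen circle through $w$ crosses the triangle cut off by $c$, so
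this triangle is loaded.

Suppose next that two pairs $(v,c)$ and $(v,c')$ with the same corner are
charged to the same side. By (P4), the chord of one of these circles crosses
the triangle cut off by the other, and it does so through the corner $v$. Again
we have a loaded triangle.

If neither situation occurs, then the five pairs are charged to five different
sides, and each side of $P$ joins an active corner to an inactive one. This is
impossible in a cycle of odd length.
\end{proof}

\section{Algorithms}\label{sec:algorithms}

We store a polygon $P$ as the cyclic list of its corners and sides, together
with the list $L_P$. If $P$ has a bounded number of corners, then each of the
following takes a constant number of orientation tests.
\begin{itemize}
\item We can decide whether a given circle crosses $P$, using (P2).
\item We can compute the chord and the pieces of a crossing circle. The
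endpoints of the chord are the corners that lie on the circle, and its
crossings with those sides whose endpoints it strictly separates. Of the two
antipodal candidates for such a crossing, we take the one that lies in $P$.
\end{itemize}
A scan of $L_P$ then yields, in $O(|L_P|)$ time, the list $L_{P'}$ and the
value $\kappa(P')$ for each piece $P'$.

By (P3), the same scan finds \emph{all} the circles of $L$ through a point in
the relative interior of a side. These are the only points that we test after
the initialization. A circle that does not cross the current polygon can thus
be discarded for good.

\paragraph{Pruning.}
Let $X$ be a set of $m$ circles. A subset $N\subseteq X$ is an
\emph{$\eps$-net} for $X$ if any two points of the sphere that are strictly
separated by more than $\eps m$ circles of $X$ are strictly separated by some
circle of $N$. For fixed $\eps>0$, an $\eps$-net of size $O(1)$ can be computed
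deterministically in $O(m)$ time \cite{Mat,CM}; see the appendix.

We state the pruning step in a form that covers both problems. A \emph{target}
is a vertex of the kind we are looking for, ordinary or monochromatic.

\begin{lemma}\label{lem:prune}
Let $\mathcal F$ be a family of polygons, each having at most six corners and
each crossed by at least one circle. Suppose that there is a procedure which,
given $P\in\mathcal F$ and $c\in L_P$, runs in $O(|L_P|)$ time and returns
either a target in $P$, or a polygon $P'\in\mathcal F$ that is contained in $P$
and is not crossed by $c$. Then, given any $P_0\in\mathcal F$, a target in
$P_0$ can be found in $O(n)$ time.
\end{lemma}

\begin{proof}
Compute $L_{P_0}$ and proceed in rounds. A round starts with a polygon
$P\in\mathcal F$ that is crossed by $m$ circles. Compute a $(1/30)$-net $N$ for
$L_P$. Go over the circles of $N$, and apply the procedure to each one that
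crosses the current polygon, replacing this polygon by the result. Stop if a
target is returned. Since $|N|=O(1)$, the round takes $O(m)$ time.

If no target is returned, the round ends with a polygon $P'\in\mathcal F$
inside $P$. The successive polygons are nested, so no circle of $N$ crosses
$P'$. By (P2), no circle of $N$ strictly separates two corners of $P'$. Hence
each of the at most $\binom62=15$ pairs of corners is strictly separated by at
most $m/30$ circles of $L_P$. Every circle of $L_{P'}$ belongs to $L_P$ and
strictly separates such a pair, so
\[
   |L_{P'}|\le 15\cdot\frac{m}{30}=\frac m2 .
\]
As $L_{P'}$ is never empty, a target is returned within $1+\log_2 n$ rounds.
The total time is $O(n+n/2+n/4+\cdots)=O(n)$.
\end{proof}

\paragraph{Avoiding one circle.}
For ordinary vertices, let $\mathcal F$ be the family of loaded polygons with
at most four corners. Given $P\in\mathcal F$ and $c\in L_P$, apply
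Lemma~\ref{lem:split}. This gives an ordinary vertex or a loaded piece $Q$,
which is not crossed by $c$ and has at most five corners. If $Q$ has at most
four corners, we return it.

Otherwise, scan $L_Q$ for five pairs as in Lemma~\ref{lem:pentagon}, and
examine the five resulting splits. If one of them cuts off a loaded triangle,
we return that triangle. If not, one of them has two pieces with at most four
corners each. Applying Lemma~\ref{lem:split} to this split gives an ordinary
vertex or a member of $\mathcal F$ inside $Q$.

The whole procedure makes a constant number of scans, so it meets the
requirements of Lemma~\ref{lem:prune}. We have thus shown the following.

\begin{lemma}\label{lem:triangle}
Given a loaded triangle, an ordinary vertex in it can be found in $O(n)$ time.
\end{lemma}

\paragraph{Proof of Theorem~\ref{thm:ordinary}.}
Take two circles $a,b$ and a common point $v$ of them. Scan $L$ for a circle
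$c$ that misses $v$; it exists because $L$ is nonconcurrent. If $a$ and $b$ are
the only circles through $v$, report $v$.

Otherwise let $e$ be a third circle through $v$. The circles $a,b,c$ cut the
sphere into eight triangles, four of which have $v$ as a corner, and $e$
crosses one of these four. That triangle is loaded, and
Lemma~\ref{lem:triangle} finishes the search. \qed

\section{The case of two colors}\label{sec:colors}

Assume now that every circle is red or blue. A side of a polygon inherits the
color of its circle. A corner is \emph{red} if both of its sides are red, and
\emph{blue} if both are blue. We call a polygon $P$ a \emph{lens} if it
satisfies two conditions.
\begin{itemize}
\item[(L1)] The boundary of $P$ consists of one nonempty run of red sides and
one nonempty run of blue sides.
\item[(L2)] Every red corner lies on a blue circle of $L_P$, and every blue
corner lies on a red circle of $L_P$.
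\end{itemize}
The triangular lenses are the triangles of Motzkin's proof. Exactly two corners
of a lens are neither red nor blue. Since there are at least three corners,
(L2) shows that every lens is crossed by some circle.

We write $R$ and $B$ for the closed boundary arcs formed by the red run and the
blue run, and $s,t$ for their two common endpoints. In this section all
polygons have at most eight corners, so the time bounds of
Section~\ref{sec:algorithms} apply.

\begin{lemma}\label{lem:lens}
Let $P$ be a lens with at most seven corners, and let $c\in L_P$. In
$O(|L_P|)$ time we can find either a monochromatic vertex in $P$, or a lens
$P'\subset P$ that is not crossed by $c$ and has at most one more corner than
$P$.

If $c$ is red and passes through a blue corner $x$ of $P$, then, in addition,
$P'$ has at most one more red side than $P$, and its blue run is contained in
one of the two arcs into which $x$ divides $B$. The symmetric statement holds
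with the colors exchanged.
\end{lemma}

\begin{proof}
By symmetry we may assume that $c$ is red. Let $x,y$ be the endpoints of its
chord.

We first observe that if an endpoint $z\in\{x,y\}$ lies in $R\setminus B$, then
one scan of $L_P$ either shows that $z$ is monochromatic or finds a blue circle
of $L_P$ through $z$. If $z$ is a corner of $P$, then it is a red corner, and
(L2) provides the blue circle. Otherwise $z$ is a vertex in the relative
interior of a red side. By (P3), every blue circle through $z$ belongs to
$L_P$, so $z$ is monochromatic if the scan finds none. In what follows we
assume that the blue circle is found whenever we ask for it.

By (P5), condition (L2) continues to hold in a piece at every corner other than
$x$ and $y$. It therefore suffices to check (L1), and to check (L2) at $x$ and
$y$. There are three cases.

\medskip\noindent\textbf{Case (i): both $x$ and $y$ lie in $B$.}
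Let $P'$ be the piece bounded by the chord and by the subarc of $B$ between $x$
and $y$. The chord is its only red side, and neither $x$ nor $y$ is a red or a
blue corner of it. Hence $P'$ is a lens.

\medskip\noindent\textbf{Case (ii): one endpoint, say $x$, lies in
$B\setminus R$, and $y$ lies in $R\setminus B$.}
One piece is bounded by the blue arc from $x$ to $s$, the red arc from $s$ to
$y$, and the red chord. The other piece has the same description, with $t$ in
place of $s$. Both satisfy (L1). In both, $y$ is a red corner, and $x$ is
neither red nor blue. Take a blue circle of $L_P$ through $y$. By (P4) it
crosses one of the pieces, and this piece is the required lens $P'$.

\medskip\noindent\textbf{Case (iii): both $x$ and $y$ lie in $R$, and they do
not both lie in $B$.}
Let $C$ be the piece bounded by the chord and by the subarc of $R$ between $x$
and $y$, and let $D$ be the other piece. The blue run of $D$ is $B$, and all
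its other sides are red, so $D$ satisfies (L1). For each of the endpoints $x,y$
that lies in $R\setminus B$, take a blue circle of $L_P$ through it. If each of
these circles crosses $D$, then $P':=D$ is a lens.

Otherwise, by (P4), one of these blue circles, $e$, has its chord in $C$. Both
endpoints of this chord lie on the subarc of $R$ between $x$ and $y$. Apply
Case~(i) to $e$, with the colors exchanged. The resulting lens $P'$ is bounded
by the chord of $e$ and by a part of that subarc. It is thus contained in $C$,
and is not crossed by $c$.

\medskip
These cases are exhaustive. In each of them $P'$ is a piece of $P$ with respect
to a single circle, so it has at most one more corner than $P$.

Finally, if $x$ is a blue corner, then $x\in B\setminus R$ and Case~(iii) does
not occur. In Cases (i) and (ii), the blue run of $P'$ is a subarc of $B$ that
starts at $x$, and the chord is the only red side that is not part of a side of
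$P$. This proves the additional statement.
\end{proof}

\begin{lemma}\label{lem:heptagon}
Let $P$ be a lens with seven corners. In $O(|L_P|)$ time we can find either a
monochromatic vertex in $P$, or a lens $P'\subset P$ with at most six corners.
\end{lemma}

\begin{proof}
Let $P$ have $i$ red sides and $j$ blue sides, so that $i+j=7$. By symmetry
assume that $j\ge4$. Let $x$ be a blue corner that divides $B$ into arcs of
$\lfloor j/2\rfloor$ and $\lceil j/2\rceil$ sides. By (L2), some red circle
$c\in L_P$ passes through $x$. Apply Lemma~\ref{lem:lens} to $c$. If the result
is a lens, then its number of sides is at most
\[
   (i+1)+\lceil j/2\rceil=8-\lfloor j/2\rfloor\le6 . \qedhere
\]
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:mono}.}
Let $\mathcal F$ be the family of lenses with at most six corners. The
procedure required by Lemma~\ref{lem:prune} consists of Lemma~\ref{lem:lens},
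followed by Lemma~\ref{lem:heptagon} if a lens with seven corners is produced.
It remains to find an initial lens in $O(n)$ time.

If all the circles have the same color, then every vertex is monochromatic.
Otherwise take a red circle, a blue circle, and a third circle that is not
concurrent with them. Two of the three have the same color, say blue; let $v$
be one of their common points. If no red circle passes through $v$, report $v$.
Otherwise a red circle through $v$ crosses one of the four triangles of our
three circles that have $v$ as a corner. This triangle has two blue sides and
one red side, and $v$ is its only red or blue corner, so it is a lens. \qed

\section{Ordinary vertices in affine arrangements}\label{sec:affine}

In the affine plane, the vertex found by Theorem~\ref{thm:ordinary} might lie
at infinity. Finite ordinary vertices are known to exist under the natural
assumptions \cite{LB,PuS}. To find one, we only have to start the search from a
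bounded triangle. This section concerns straight lines and hyperplanes, and
uses the real RAM model.

\begin{theorem}\label{thm:affine}
Let $L$ be a set of $n$ distinct lines in $\R^2$, not all parallel and not all
through one point. A point of $\R^2$ that lies on exactly two lines of $L$ can
be found deterministically in $O(n)$ time.
\end{theorem}

\begin{proof}
If the lines have only two directions, then the crossing of any two nonparallel
lines is ordinary. Otherwise take three lines with distinct directions. If they
have a common point, take a line that misses this point, and keep two of the
three lines that are not parallel to it. In either case we have three lines
that bound a triangle, and we fix their directions.

Choose nonzero linear functions $f_1,f_2,f_3$ with $f_1+f_2+f_3=0$, such that
the lines of the $i$th direction have equations $f_i=t$. Three lines $f_i=t_i$,
$i=1,2,3$, are concurrent if and only if $\sigma:=t_1+t_2+t_3$ is zero. Among
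all such triples in $L$, choose one that maximizes $|\sigma|$. This takes
linear time, since the maximum is attained by the three largest values of the
$t_i$ or by the three smallest. The maximum is positive, so the chosen lines
bound a triangle $T$.

The parallel to the $i$th side of $T$ through the opposite corner has the
equation $f_i=t_i-\sigma$. These three parallels cannot all belong to $L$,
because the sum for them is $-2\sigma$. We can therefore find a corner $v$ of
$T$ such that every line of $L$ through $v$ meets the line $\ell$ that carries
the opposite side.

If $v$ is ordinary, report it. Otherwise three lines through $v$ meet $\ell$ at
three distinct points. The two outer lines and $\ell$ bound a triangle, which
the middle line crosses through $v$. Identify $\R^2$ with an open hemisphere by
central projection. We have a loaded triangle in this hemisphere, and
Lemma~\ref{lem:triangle} finds an ordinary vertex in it.
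\end{proof}

The problem in higher dimensions reduces to the planar one by passing to a
suitable two-dimensional flat of the arrangement.

\begin{theorem}\label{thm:hyperplanes}
Fix $d\ge3$. Let $H$ be a set of $n$ distinct hyperplanes in $\R^d$, not all
through one point, such that no $d$ of them contain a common line. If $\A(H)$
has a vertex, then a vertex that lies on exactly $d$ hyperplanes of $H$ can be
found deterministically in $O(n)$ time.
\end{theorem}

\begin{proof}
Greedily choose $h_1,\ldots,h_d\in H$ with linearly independent normals. Let
$o$ be their common point, and choose $h_0\in H$ that misses $o$. Expand the
normal of $h_0$ in the basis formed by the other $d$ normals, and reorder these
so that the coefficient for $h_d$ is nonzero. Then $h_0$ meets the plane
$F:=h_1\cap\cdots\cap h_{d-2}$ in a line.

No hyperplane $h\in H$ other than $h_1,\ldots,h_{d-2}$ contains $F$. Otherwise
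$h,h_1,\ldots,h_{d-1}$ would be $d$ hyperplanes through the line
$F\cap h_{d-1}$. Similarly, no two of the remaining hyperplanes meet $F$ in the
same line.

The remaining hyperplanes that meet $F$ thus give distinct lines in $F$. The
lines given by $h_{d-1}$ and $h_d$ cross at $o$, and the line given by $h_0$
misses $o$, so Theorem~\ref{thm:affine} applies. The point that it returns is a
vertex of $\A(H)$ on exactly $(d-2)+2$ hyperplanes.
\end{proof}

Theorems \ref{thm:affine} and~\ref{thm:hyperplanes} disprove the conjecture in
\cite[Section~5]{PuS}. The standard use of inversion (see, e.g., \cite{Ell})
gives one more consequence.

\begin{corollary}
Let $S$ be a set of $n$ points in $\R^2$, not all on one line or on one circle,
and let $p\in S$. A Euclidean circle that passes through $p$ and through
exactly two other points of $S$ can be found in $O(n)$ time.
\end{corollary}

\begin{proof}
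Invert $S\setminus\{p\}$ about $p$. The image is not collinear and does not
contain $p$. Apply a duality that sends $p$ to the line at infinity. The dual
lines satisfy the hypotheses of Theorem~\ref{thm:affine}, and a finite ordinary
vertex corresponds to a line that contains exactly two image points and misses
$p$. The inverse of this line is the required circle.
\end{proof}

\paragraph{Remark.}
Without the assumption that no $d$ hyperplanes contain a common line, a vertex
on exactly $d$ hyperplanes need not exist. Motzkin \cite{Mot} and Hansen
\cite{Han} proved that a projective arrangement with no point common to all its
hyperplanes still has a vertex at which all the incident hyperplanes but one
contain a common line; see \cite{DM} for algorithms. Our method does not cover
this more general problem, and we do not know whether it can be solved in
linear time.

\appendix
\section{Computing a net with orientation tests}

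We use the following form of the deterministic construction of $\eps$-nets.

\begin{theorem}[Matou\v{s}ek \cite{Mat}; Chazelle and Matou\v{s}ek \cite{CM}]
Fix $\eps>0$ and an integer $D$, and let $\mathcal R$ be a family of subsets of
a finite set $X$. Suppose that, for every $Y\subseteq X$, there are $O(|Y|^D)$
distinct sets $Z\cap Y$ with $Z\in\mathcal R$, and that they can be listed in
$O(|Y|^{D+1})$ time. Then one can compute, deterministically and in $O(|X|)$
time, a subset of $X$ of size $O(1)$ that meets every $Z\in\mathcal R$ with
$|Z|>\eps|X|$.
\end{theorem}

In our application $X$ is a set of circles. For each pair of points of the
sphere, $\mathcal R$ contains the set of circles of $X$ that strictly separate
the two points. We check the hypothesis with $D=6$.

Given $Y$, add to it the three nonconcurrent circles found during the
initialization, and call the result $Y^+$. The \emph{sign vector} of a face of
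$\A(Y^+)$, of any dimension, records its position with respect to each circle
of $Y^+$. Orientation tests give the sign vectors of all the $O(|Y|^2)$
vertices in $O(|Y|^3)$ time.

The \emph{composition} $u\circ w$ of two sign vectors agrees with $u$ where $u$
is nonzero, and with $w$ elsewhere. The sign vectors of faces are closed under
composition \cite[Section~3.7]{BLSWZ}. Conversely, the sign vector of an edge
is the composition of those of its endpoints. The sign vector of a
two-dimensional face is obtained by composing that of one of its sides with
that of a corner not on this side. Hence the sign vectors of all the faces are
exactly the compositions of at most three sign vectors of vertices. We list
these compositions and remove duplicates by radix sorting, in $O(|Y|^7)$ time,
which leaves $O(|Y|^2)$ vectors.

For each pair of faces, output the set of circles of $Y$ at which the two sign
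vectors have opposite nonzero entries, and again remove duplicates. The
resulting $O(|Y|^4)$ sets are precisely the sets $Z\cap Y$ with
$Z\in\mathcal R$, as required.

\end{document}
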